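\documentclass[11pt,letterpaper]{article}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\inter}{int}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathrm C}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Illumination bodies and convex hulls on Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that Werner's asymptotic formula for the volume of illumination bodies holds on every geodesically-convex Riemannian manifold, with no assumption on curvature or orientability. We then answer a question of Assouline, Sch\"utt and Werner about illumination bodies defined by convex hulls. For these the formula holds on Cartan--Hadamard manifolds, on surfaces, and for all bodies with $C^2$ boundary. In general it is false: in each dimension $n\ge3$ there is a convex body with $C^{1,1}$ boundary and positive affine surface area to which no point can be added without increasing the volume of the convex hull by a definite amount.
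\end{abstract}

\section{Introduction}

The $\delta$-illumination body of a convex body $K\subseteq\RR^n$ consists of the points $x$ for which $\conv(K\cup\{x\})\setminus K$ has volume at most $\delta$. Werner \cite{Wer} introduced it as a counterpart of the convex floating body \cite{BL,SW}. She proved that, as $\delta\searrow0$, its volume exceeds that of $K$ by $\delta^{\frac2{n+1}}$ times
\[
\beta_n\int_{\partial K}\kappa^{\frac1{n+1}}d\cH^{n-1}+o(1),
\qquad
\beta_n:=\frac12\left(\frac{n(n+1)}{\vartheta_{n-1}}\right)^{\frac2{n+1}}.
\]
Here $\kappa$ is the generalized Gauss curvature and $\vartheta_{n-1}$ is the volume of the Euclidean unit $(n-1)$-ball. The integral is the affine surface area of $K$.

\medskip
Assouline, Besau and Werner \cite{ABW} extended this formula to space forms and projective Finsler geometries. Assouline, Sch\"utt and Werner \cite{ASW} then extended it to oriented Riemannian manifolds with a lower Ricci bound, using the union of geodesics from $x$ to $K$ in place of the convex hull. They asked whether it also holds with the convex hull itself, for instance on Cartan--Hadamard manifolds. In this paper we remove the two hypotheses on the manifold and answer that question.

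\medskip
Let $(M,g)$ be a smooth Riemannian manifold of dimension $n\ge2$ which is \emph{geodesically-convex}: any two points are joined by a minimizing geodesic. We call $S\subseteq M$ \emph{convex} if it contains every minimizing geodesic whose endpoints lie in $S$; this is condition $(\star)$ of \cite{ASW}. The smallest convex set containing $S$ is denoted by $\conv S$. A \emph{convex body} is a nonempty compact convex set which is the closure of its interior. For a convex body $K$ and $x\notin K$, let $\CC(x,K)$ be the union of the minimizing geodesics which start at $x$ and meet $K$ exactly at their final point.

\begin{definition}[Illumination bodies]\normalfont
For $\delta>0$ set
\begin{align*}
K^\delta&:=K\cup\{x\notin K:\Vol(\CC(x,K))\le\delta\},\\
\widehat K^\delta&:=\{x\in M:\Vol(\conv(K\cup\{x\})\setminus K)\le\delta\}.
\end{align*}
\end{definition}

The first of these is the illumination body of \cite{ASW}.

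\begin{Theorem}\label{thm:cone}
For every convex body $K$ in a geodesically-convex Riemannian manifold,
\[
\lim_{\delta\searrow0}\frac{\Vol(K^\delta\setminus K)}{\delta^{\frac2{n+1}}}=\beta_n\int_{\partial K}\kappa^{\frac1{n+1}}d\cH^{n-1}.
\]
\end{Theorem}

Geodesic convexity of $M$ cannot be dropped. If a large closed ball is deleted from $\RR^n$, the points hidden from $K$ by that ball belong to every $K^\delta$.

\begin{Theorem}\label{thm:hull}
Let $K$ be a convex body in a geodesically-convex Riemannian manifold $M$. Then
\begin{equation}\label{eq:hull}
\lim_{\delta\searrow0}\frac{\Vol(\widehat K^\delta\setminus K)}{\delta^{\frac2{n+1}}}=\beta_n\int_{\partial K}\kappa^{\frac1{n+1}}d\cH^{n-1}
\end{equation}
in each of the following cases:
\begin{enumerate}[(i)]
\item the sectional curvature is nonpositive near $\partial K$, as it is when $M$ is a Cartan--Hadamard manifold;
\item for some $k>0$, the body $K$ lies in an open normal ball of radius at most $\pi/(2\sqrt k)$ on which the sectional curvature is at most $k$;
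\item $n=2$;
\item $\partial K$ is of class $C^2$ outside a closed set of $\cH^{n-1}$-measure zero.
\end{enumerate}
\end{Theorem}

The next theorem shows that some hypothesis is needed. It also shows that the dimension in (iii) is optimal, and that $C^2$ cannot be replaced by $C^{1,1}$ in (iv).

\begin{Theorem}\label{thm:example}
For every $n\ge3$ there are a smooth Riemannian metric on $\RR^n$, Euclidean outside a compact set, and a convex body $K$ for this metric with $C^{1,1}$ boundary, such that
\[
\int_{\partial K}\kappa^{\frac1{n+1}}d\cH^{n-1}>0
\qquad\text{but}\qquad
\widehat K^\delta=K\quad\text{for all sufficiently small }\delta.
\]
\end{Theorem}

Theorem \ref{thm:cone} needs little beyond \cite{ASW}: we localize the one global estimate of that paper and use its local results. Convex hulls require different methods. Lytchak and Petrunin \cite{LP} showed that in a generic manifold of dimension at least three even the hull of three points is not closed. In particular it is not obtained by adding geodesics finitely many times. Ancona \cite{An} showed that hulls can spread in unexpected ways at infinity in negative curvature.

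\medskip
In our setting the difficulty is that adding a point $x$ at distance $t$ from $K$ may move the boundary far away from $x$. We prove by a maximum principle that at distance of order $\sqrt t$ from $x$, beyond the part of $K$ visible from $x$, the displacement is $O(t^N)$ for every $N$. The hypotheses of Theorem \ref{thm:hull} ensure that such a small displacement is not amplified.

\medskip
In the example of Theorem \ref{thm:example} it is amplified. The curvature of $\partial K$ is carried by a nowhere dense set. In the gaps of this set, convexity imposes an inequality of heat type on the displacement. The displacement therefore reaches a region where the ambient curvature does not allow it to be small and positive. Here we use the viscosity description of convexity, as in Oberman \cite{Ob}, and Bony's method for the strong maximum principle \cite{Bony}.

\medskip
Section \ref{sec:convex} collects facts about convex sets. The three theorems are proved in Sections \ref{sec:cone}, \ref{sec:hull} and \ref{sec:example}.

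\section{Convex subsets of Riemannian manifolds}\label{sec:convex}

\subsection{Basic definitions and facts}

Fix a convex body $K\subseteq M$ and put $\Sigma:=\partial K$. Let $r$ be the signed distance to $\Sigma$, positive outside $K$, and let $U_t:=\{r<t\}$. We choose $R>0$ small, depending on $K$, and write $U:=U_R$. We may assume that $\overline U$ is compact, that balls of radius at most $4R$ centered in $U$ are convex normal balls with unique minimizing geodesics, and that each $y\in U$ has a unique nearest point $\Pi y\in K$, see \cite{Wal}. Constants $c,C$ may change from line to line.

\medskip
For $p\in\Sigma$ and a unit vector $\nu\in T_pM$ define
\[
\ell_{p,\nu}(y):=-\langle\exp_p^{-1}y,\nu\rangle,\qquad y\in B_{4R}(p).
\]
We call $\nu$ an \emph{outer normal} if $\ell_{p,\nu}\ge0$ on $K\cap B_{4R}(p)$. If $y\in U\setminus K$ and $p=\Pi y$, then $y=\exp_p(r(y)\nu)$ for an outer normal $\nu$, by the first variation formula. Passing to limits, every boundary point has an outer normal.

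\medskip
Let $\Sigma''$ be the set of $x_0\in\Sigma$ at which $r$ is twice differentiable in the sense of Alexandrov. In suitable normal coordinates $(\xi,z)\in\RR^{n-1}\times\RR$ centered at such a point,
\begin{equation}\label{eq:taylor}
r=-z+q(\xi)+o(|\xi|^2+z^2),\qquad q(\xi)=\tfrac12\sum_i\kappa_i\xi_i^2,\quad \kappa_i\ge0,
\end{equation}
see \cite[Section 2.2]{ASW}. By definition $\kappa(x_0)=\kappa_1\cdots\kappa_{n-1}$. The outer normal is $-\partial_z$, and we write $\gamma_{x_0}(t):=(0,-t)$. We put $Q:=q(\xi)+z^2$, which is positive definite when $\kappa(x_0)>0$. Recall that in normal coordinates the Christoffel symbols are $O(s)$ on the ball of radius $s$.

\medskip
A point $y$ lies on a minimizing geodesic from $p$ to $p'$ if and only if $d(p,y)+d(y,p')=d(p,p')$, and a convex hull is obtained by adding such geodesics countably many times. Hence the sets of pairs $(x,y)$ with $y\in\CC(x,K)\setminus K$, or with $y\in\conv(K\cup\{x\})$, are $\sigma$-compact. It follows that $K^\delta$ and $\widehat K^\delta$ are Borel sets. Since $\CC(x,K)\cap K$ lies in the null set $\Sigma$, we have $\widehat K^\delta\subseteq K^\delta$.

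\begin{lemma}\label{lem:near}
For every $\eps>0$ there is $\eta>0$ such that all minimizing geodesics with endpoints in $U_\eta$ lie in $U_\eps$.
\end{lemma}
\begin{proof}
Assume $\eps<R$. If the claim fails, compactness gives $p,p'\in K$ and $y$ with $r(y)=\eps$ and $d(p,y)+d(y,p')=d(p,p')$. This contradicts convexity of $K$.
\end{proof}

\subsection{Convexity of the distance and of the boundary}

Let $k\ge0$ bound the sectional curvature on $U\setminus K$ from above. Write $\sin_kt:=\sin(\sqrt k\,t)/\sqrt k$, with $\sin_0t:=t$, and set
\[
f:=\sin_k(\max\{r,0\})\qquad\text{on }U.
\]
For $R$ small, $r/2\le f\le r$ on $U\setminus K$. An inequality for the second derivative of $f$ is understood in the support sense: at each point it holds for some $C^2$ function touching $f$ from below. The following is a standard comparison statement, compare \cite{AB}.

\begin{lemma}\label{lem:f}
Along every unit-speed geodesic segment in $U$ we have $f''+kf\ge0$. Consequently, if $\phi>0$ and $\phi''+k\phi\le0$ along the segment, then $f/\phi$ attains its maximum at an endpoint.
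\end{lemma}
\begin{proof}
At points of $K$ use the support function $0$. Let $y=\exp_p(r(y)\nu)\in U\setminus K$ with $p=\Pi y$, and let $S:=\{\ell_{p,\nu}=0\}$. The segment from a point near $y$ to its projection on $K$ meets $S$. So $r\ge d_S:=d(\cdot,S)$ near $y$, with equality at $y$, and $d_S$ is smooth there if $R$ is small. The second fundamental form of $S$ vanishes at $p$, so Riccati comparison gives
\[
\Hess d_S\ge-\sqrt k\tan(\sqrt k\,r)\,\bigl(g-d(d_S)^2\bigr)\qquad\text{at }y.
\]
Thus $\Hess(\sin_kd_S)\ge-kfg$ at $y$, which proves the first claim. Finally $(\phi^2(f/\phi)')'=\phi f''-f\phi''\ge0$, so $f/\phi$ is convex in the parameter $\int\phi^{-2}$.
\end{proof}

\begin{lemma}\label{lem:strict}
Let $x_0\in\Sigma''$ with $\kappa(x_0)>0$, and let $\Lambda>1$. There is $c>0$ such that the following holds for all small $s$. If $p\in\Sigma\cap B_{\Lambda s}(x_0)$ has outer normal $\nu$, and $y\in B_{\Lambda s}(x_0)$ satisfies $d(p,y)\ge s$ and $r(y)\le cs^2$, then
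\[
\ell_{p,\nu}(y)\ge cs^2.
\]
In particular, $\Sigma\cap B_{\Lambda s}(x_0)$ contains no geodesic of length $2s$.
\end{lemma}
\begin{proof}
By \eqref{eq:taylor}, the function $F:=r+r^2$ equals $-z+Q+o(s^2)$ on $B_{\Lambda s}(x_0)$. Choose $c$, independent of $s$, such that $d(p,y)\ge s$ implies $Q(y-p)\ge12cs^2$. The geodesic midpoint $m$ of $p$ and $y$ differs from their coordinate midpoint by $O(s^3)$. Since $F(p)=0$ and $F(y)\le2cs^2$,
\[
r(m)\le F(m)=\tfrac12\bigl(F(p)+F(y)\bigr)-\tfrac14Q(y-p)+o(s^2)\le-cs^2 .
\]
So $m\in K$ and $\ell_{p,\nu}(m)\ge0$. The hypersurface $\{\ell_{p,\nu}=0\}$ misses $\inter K$ and passes within distance $2\ell_{p,\nu}(m)$ of $m$. Hence $cs^2\le2\ell_{p,\nu}(m)=\ell_{p,\nu}(y)$.

For the last claim, let $p$ be the midpoint of such a geodesic. Then $\ell_{p,\nu}$ would be positive at both endpoints, where it takes opposite values.
\end{proof}

\subsection{Localization}

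\begin{lemma}\label{lem:local}
Let $H=\conv S$ and let $V$ be open. Suppose that a set $D$ contains $(S\cap V)\cup(H\cap\partial V)$, and contains every minimizing geodesic in $H\cap\overline V$ whose endpoints are in $D$. Then $H\cap V\subseteq D$.

In particular, a function which is convex along geodesics in $H\cap\overline V$ is bounded above on $H\cap V$ by its supremum on $(S\cap V)\cup(H\cap\partial V)$.
\end{lemma}
\begin{proof}
The set $H':=(H\setminus V)\cup(H\cap D)$ contains $S$. A minimizing geodesic with endpoints in $H'$ lies in $H$. Each maximal piece of it inside $V$ has its endpoints in $D$, and so lies in $D$. Thus $H'$ is convex and $H'=H$. For the second statement take $D$ to be a sublevel set.
\end{proof}

We shall use the following results of \cite{ASW}.

\begin{proposition}\label{prop:ASW}
For $R$ small enough the following hold.
\begin{enumerate}[(a)]
\item $\cH^{n-1}(\Sigma\setminus\Sigma'')=0$.
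\item For $0<t<R$ and every Borel set $A\subseteq U_t\setminus K$,
\[
\Vol(A)=\int_{\Sigma''}\cH^1\bigl(\{s\in(0,t):\gamma_p(s)\in A\}\bigr)\,d\cH^{n-1}(p)+O(t^2),
\]
with a constant independent of $A$.
\item For $p\in\Sigma''$, the quotient $t/\Vol(\CC(\gamma_p(t),K))^{\frac2{n+1}}$ tends to $\beta_n\kappa(p)^{\frac1{n+1}}$ as $t\searrow0$.
\item There are $c>0$ and a Borel function $\rho:\Sigma\to[0,R]$ with $\int_\Sigma\rho^{-\frac{n-1}{n+1}}d\cH^{n-1}<\infty$ such that
\[
\Vol(\CC(\gamma_p(t),K))\ge c\,t^{\frac{n+1}2}\rho(p)^{\frac{n-1}2}\qquad\text{for }p\in\Sigma'',\ 0<t<\rho(p).
\]
\end{enumerate}
\end{proposition}
\begin{proof}
When $M$ is oriented and has a lower Ricci bound, (a), (b) and (c) are Lemma 2.3, Proposition 2.4 and Proposition 3.2 of \cite{ASW}, and (d) combines Lemmas 3.13, 3.16 and 3.18 there. We reduce to that case.

Fix a small $s$ and partition $\Sigma$ into finitely many Borel sets $\Sigma_i\subseteq B_s(p_i)$, with $p_i\in\Sigma$. The cited results apply to the convex body $K_i:=K\cap\overline B_{4s}(p_i)$ in the manifold $B_{5s}(p_i)$. On $B_{2s}(p_i)$ the bodies $K$ and $K_i$ have the same signed distance and the same projection. This gives (a), and (b) follows by splitting $A$ into the sets $A\cap\Pi^{-1}(\Sigma_i)$. For $x\in B_{2s}(p_i)\setminus K$ we have $\CC(x,K_i)\subseteq\CC(x,K)$. This gives (d), and (c) when $\kappa(p)=0$.

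Let $p\in\Sigma_i\cap\Sigma''$ with $\kappa(p)>0$. For small $t$, all geodesics making up $\CC(\gamma_p(t),K)$ are shorter than $s$. Otherwise, by Lemma \ref{lem:near}, their initial pieces would subconverge to a nonconstant geodesic in $\Sigma$ starting at $p$, contrary to Lemma \ref{lem:strict}. Hence $\CC(\gamma_p(t),K)=\CC(\gamma_p(t),K_i)$ for small $t$, and (c) follows.
\end{proof}

\section{Proof of Theorem \ref{thm:cone}}\label{sec:cone}

The next lemma replaces \cite[Lemma 3.1]{ASW}. The new point is that the volume comparison can be started when the geodesics come near $K$, rather than at $x$.

\begin{lemma}\label{lem:confine}
There is $c>0$ such that $\Vol(\CC(x,K))\ge c\min\{r(x),R\}^n$ for all $x\notin K$. In particular, $K^\delta\subseteq U_{C_0\delta^{1/n}}$ for some $C_0$ and all small $\delta$.
\end{lemma}
\begin{proof}
Put $a:=\min\{r(x),R\}$. For a unit vector $v\in T_xM$, let $T(v)$ be the supremum of the times up to which $\exp_x(tv)$ is defined and minimizing. On the Borel set $\{tv:0<t<T(v)\}$ the map $\exp_x$ is injective and nonsingular. Its image has full measure, since every other point of $M\setminus\{x\}$ has the form $\exp_x(T(v)v)$ and the graph of $T$ is null. Let $J(t,v)$ be the Jacobian in polar coordinates.

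Suppose that $\exp_x(tv)\in K$ for some $t<T(v)$. By convexity these times form an interval with endpoints $t_-\le t_+$. We have $t_0:=t_--a\ge0$ and $t_+-t_-\le D:=\operatorname{diam}K$. On $(t_0,t_+)$ the geodesic lies in the compact set $\overline U$, where $\mathrm{Ric}\ge-(n-1)b^2$ for some $b>0$. So on this interval $m:=\partial_t\log J$ satisfies
\[
m'+\frac{m^2}{n-1}\le(n-1)b^2 .
\]
Whatever the behavior of $m$ at $t_0$, this implies $m\le(n-1)b\coth(b(t-t_0))$. Thus $J/\sinh^{n-1}(b(t-t_0))$ is nonincreasing, and
\[
\int_{t_-}^{t_+}J\,dt\le\frac{\int_a^{a+D}\sinh^{n-1}(bt)\,dt}{\int_0^a\sinh^{n-1}(bt)\,dt}\int_{t_0}^{t_-}J\,dt\le Ca^{-n}\int_0^{t_-}J\,dt .
\]
Integration over $v$ gives $\Vol(K)\le Ca^{-n}\Vol(\CC(x,K))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cone}]
For $p\in\Sigma''$ let $\tau_\delta(p)$ be the measure of $\{t\in(0,R):\gamma_p(t)\in K^\delta\}$. By Lemma \ref{lem:confine} and Proposition \ref{prop:ASW}(b),
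\begin{equation}\label{eq:tube}
\Vol(K^\delta\setminus K)=\int_{\Sigma''}\tau_\delta\,d\cH^{n-1}+O(\delta^{2/n}),
\end{equation}
and the error is $o(\delta^{\frac2{n+1}})$. The times counted by $\tau_\delta(p)$ are at most $C_0\delta^{1/n}$, so Proposition \ref{prop:ASW}(c) gives
\begin{equation}\label{eq:pointwise}
\delta^{-\frac2{n+1}}\tau_\delta(p)\longrightarrow\beta_n\kappa(p)^{\frac1{n+1}} .
\end{equation}
By Lemma \ref{lem:confine}, the estimate in Proposition \ref{prop:ASW}(d) also holds for $\rho(p)\le t<R$, with a smaller $c$. Hence $\delta^{-\frac2{n+1}}\tau_\delta\le C\rho^{-\frac{n-1}{n+1}}$, and dominated convergence completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:hull}}\label{sec:hull}

All four cases will follow from one property.

\begin{definition}\normalfont
A point $x_0\in\Sigma$ is \emph{stable} if there are a neighborhood $B$ of $x_0$ and $\alpha>0$ such that
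\[
\conv\bigl(K\cup(B\cap U_\eta)\bigr)\subseteq U_{\eta^\alpha}\qquad\text{for all small }\eta>0.
\]
The stable points form a relatively open set $\Sigma_{\rm st}\subseteq\Sigma$.
\end{definition}

\begin{proposition}\label{prop:volume}
Let $x_0\in\Sigma''$ be stable with $\kappa(x_0)>0$. Put $x_t:=\gamma_{x_0}(t)$ and $H_t:=\conv(K\cup\{x_t\})$. Then
\[
\limsup_{t\searrow0}\frac{\Vol(H_t\setminus K)^{\frac2{n+1}}}{t}\le\beta_n^{-1}\kappa(x_0)^{-\frac1{n+1}}.
\]
\end{proposition}

We prove this in the first two steps, working in the coordinates of \eqref{eq:taylor}. There, constants may depend on $x_0$, and $t$ is small. By stability, $H_t\subseteq U_{(2t)^\alpha}$.

\subsection{Step I: the hull near the added point}

Let $T_t(\xi,z):=(\xi/\sqrt t,z/t)$. The closed Euclidean convex hull of the paraboloid $\{z\ge q(\xi)\}$ and the point $(0,-1)$ is the epigraph of
\[
\hat q:=\begin{cases}2\sqrt q-1,&q\le1,\\ q,&q\ge1.\end{cases}
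\]

\begin{lemma}\label{lem:blowup}
There is a ball $B_0$ centered at $x_0$ such that the sets
\[
T_t\bigl((H_t\setminus K)\cap B_0\cap\{q\le16t\}\bigr)
\]
are uniformly bounded, and all their limit points as $t\searrow0$ satisfy $\hat q(\xi)\le z\le q(\xi)$. Moreover, $z\ge-2t$ on $H_t\cap B_0$.
\end{lemma}
\begin{proof}
Fix $0<\eps<1/4$ and $a\in\RR^{n-1}$, and consider
\[
\psi:=z-\eps Q-\sqrt t\,a\cdot\xi .
\]
Choose $s\le1/4$ depending only on $\eps$, so small that the following two statements hold on $\overline B_s(x_0)$. First, $\psi$ is geodesically concave whenever $\sqrt t\,|a|\le1$. This is possible because its Hessian is $-\eps D^2Q+O(s)$. Second, $z\ge q-\eps Q$ on $K$, which is possible by \eqref{eq:taylor}. Since also $z\ge0$ on $K\cap\overline B_s(x_0)$, on this set
\[
z-\eps Q\ge(1-\eps)(q-\eps Q)+\eps z-\eps Q\ge(1-3\eps)q+\eps z/2 .
\]
The right-hand side is positive on $K\cap\partial B_s(x_0)$. As $H_t\to K$, we get $\psi>0$ on $H_t\cap\partial B_s(x_0)$ for small $t$. Lemma \ref{lem:local}, applied to $-\psi$, now gives
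\begin{equation}\label{eq:barrier}
\frac\psi t\ge\min\Bigl\{-1-\eps t,\ \min_{\xi'}\bigl((1-3\eps)q(\xi')-a\cdot\xi'\bigr)\Bigr\}\qquad\text{on }H_t\cap B_s(x_0).
\end{equation}

Taking $a=0$ and one fixed $\eps$ gives a ball $B_0$ with $z\ge-2t$ on $H_t\cap B_0$. By \eqref{eq:taylor} we may shrink $B_0$ so that $z\le4q$ on $B_0\setminus K$. This proves boundedness, and \eqref{eq:taylor} also shows that limit points satisfy $z\le q(\xi)$. Letting $t\to0$ and then $\eps\to0$ in \eqref{eq:barrier}, every limit point satisfies
\[
z-a\cdot\xi\ge\min\Bigl\{-1,\min_{\xi'}\bigl(q(\xi')-a\cdot\xi'\bigr)\Bigr\}\qquad\text{for all }a.
\]
These half-spaces cut out the epigraph of $\hat q$.
\end{proof}

\subsection{Step II: decay away from the added point}

For $0\le\sigma\le1$ define
\[
A_t(\sigma):=\bigl\{y\in B_0:|\sqrt{q/t}-3|\le\sigma\bigr\},\qquad m_t(\sigma):=\sup_{H_t\cap A_t(\sigma)}f .
\]
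On $A_t(1)$ we have $4t\le q\le16t$, and $\hat q=q$ where $q\ge1$. So Lemma \ref{lem:blowup} and \eqref{eq:taylor} give
\begin{equation}\label{eq:m1}
m_t(1)=o(t).
\end{equation}

\begin{lemma}\label{lem:decay}
For $0\le\sigma'<\sigma\le1$ there is $C$ such that $m_t(\sigma')\le C\sqrt t\;m_t(\sigma)$ for all small $t$.
\end{lemma}
\begin{proof}
Write $m:=m_t(\sigma)$. Let $y\in(H_t\setminus K)\cap A_t(\sigma')$ and write $y=\exp_p(r(y)\nu)$ with $p=\Pi y$. Then $d(x_0,y)=O(\sqrt t)$ by Lemma \ref{lem:blowup}, and $d(y,p)=o(t)$ by \eqref{eq:m1}. Hence there is $\tau>0$, independent of $t$ and $y$, such that $V:=B_{\tau\sqrt t}(p)$ satisfies $y\in V$ and $\overline V\subseteq A_t(\sigma)$. In particular $x_t\notin V$. All estimates below are uniform in $y$.

On $\overline V$ we have $\Hess\ell_{p,\nu}=O(\sqrt t)$ and $\Hess d(p,\cdot)^2\ge g$. So for a large constant $L$ the function
\[
\psi:=\ell_{p,\nu}-L\sqrt t\,d(p,\cdot)^2
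\]
satisfies $\Hess\psi\le-\sqrt t\,g$ on $\overline V$. By \eqref{eq:m1} and Lemma \ref{lem:strict} with $s=\tau\sqrt t$, there is $c>0$ such that
\[
\psi\ge ct\quad\text{on }H_t\cap\partial V.
\]
Also $\psi\ge-Lt^{3/2}\tau^2$ on $K\cap V$, and $\psi(y)\le0$.

Set $F:=f-\frac m{ct}\psi$. By Lemma \ref{lem:f}, along unit-speed geodesics in $H_t\cap\overline V$,
\[
F''\ge-km+\frac m{c\sqrt t}\ge0 .
\]
We have $F\le0$ on $H_t\cap\partial V$ and $F\le C\sqrt t\,m$ on $K\cap V$. Lemma \ref{lem:local} yields $f(y)\le F(y)\le C\sqrt t\,m$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:volume}]
Fix an integer $N$ with $\alpha N>(n+1)/2$. Applying Lemma \ref{lem:decay} $2N$ times, with $\sigma=1,1-\frac1{2N},\dots$, gives $m_t(0)=o(t^N)$. Let
\[
W:=\{y\in B_0:q\le9t,\ |z|\le10t\}.
\]
The top face of $W$ lies in $K$ by \eqref{eq:taylor}. Its bottom face misses $H_t$ by Lemma \ref{lem:blowup}, and its side lies in $A_t(0)$. Therefore $H_t\cap\partial W\subseteq B\cap U_{t^N}$, where $B$ is as in the definition of stability. Since $x_t\in W$, Lemma \ref{lem:local} with $V=M\setminus W$ gives
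\[
H_t\setminus W\subseteq\conv\bigl(K\cup(B\cap U_{t^N})\bigr)\subseteq U_{t^{\alpha N}} .
\]
By Proposition \ref{prop:ASW}(b), the part of $H_t\setminus K$ outside $W$ has volume $O(t^{\alpha N})=o(t^{\frac{n+1}2})$.

By Lemma \ref{lem:blowup}, the set $T_t((H_t\setminus K)\cap W)$ eventually lies in any given neighborhood of the compact set $\{q\le16,\ \hat q\le z\le q\}$. The Riemannian volume density tends to $1$ on $W$. Hence
\[
\limsup_{t\searrow0}\frac{\Vol(H_t\setminus K)}{t^{\frac{n+1}2}}\le\int_{\{q\le1\}}(1-\sqrt q)^2\,d\xi=\frac{2^{\frac{n+1}2}\vartheta_{n-1}}{n(n+1)\sqrt{\kappa(x_0)}},
\]
which is the assertion.
\end{proof}

\subsection{Step III: stable points}

\begin{lemma}\label{lem:stable12}
In cases (i) and (ii) of Theorem \ref{thm:hull}, every boundary point is stable.
\end{lemma}
\begin{proof}
In case (i) take $k=0$ and $\phi:=1$. In case (ii) take $\phi:=\cos(\sqrt k\,d(o,\cdot))$, where $o$ is the center of the ball; this is a familiar weight on such balls, see \cite{Ke}. For $R$ small, $\phi$ is positive on $\overline U$, and $\Hess\phi+k\phi g\le0$ by Hessian comparison. By Lemmas \ref{lem:near} and \ref{lem:f}, the set $\{y\in U:f\le\eta\phi\}$ is convex for small $\eta$. It contains $U_{c\eta}$ and is contained in $U_{C\eta}$.
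\end{proof}

\begin{lemma}\label{lem:stable34}
Let $x_0\in\Sigma''$ with $\kappa(x_0)>0$. If $n=2$, or if $\Sigma$ is $C^2$ near $x_0$, then $x_0$ is stable.
\end{lemma}
\begin{proof}
All balls in this proof are centered at $x_0$, and $s$ is small and fixed. We first find a closed convex set $K^*\subseteq\overline B_{3s}$ which contains $K\cap\overline B_{3s}$ and a neighborhood $B$ of $x_0$, and satisfies
\begin{equation}\label{eq:Kstar}
(K^*\cap U_{s/2})\setminus K\subseteq B_s .
\end{equation}

Suppose that $\Sigma$ is $C^2$ near $x_0$, so that locally $K=\{\Phi\le0\}$ with $\Phi=u(\xi)-z$ and $u\in C^2$. The Hessian of $\Phi+\Phi^2$ is positive definite at $x_0$, hence on $\overline B_{3s}$. Let $\chi\ge0$ be smooth and supported in $B_s$, with $\chi(x_0)=1$. For small $\eps>0$ we can take $K^*:=\overline B_{3s}\cap\{\Phi+\Phi^2\le\eps\chi\}$.

Suppose that $n=2$. The zero set of $\ell_{p,\nu}$ is then a geodesic, so $\overline B_{3s}\cap\{\ell_{p,\nu}\ge0\}$ is convex. Let $K^*$ be the intersection of these sets over all $p\in\Sigma$ with $s/2\le d(p,x_0)\le4s$ and all outer normals $\nu$ at $p$. By Lemma \ref{lem:strict} the numbers $\ell_{p,\nu}(x_0)$ have a positive lower bound, so $K^*$ contains a neighborhood of $x_0$. A point $y\in\overline B_{3s}\setminus B_s$ with $0<r(y)<s/2$ is excluded from $K^*$ by the choice $p=\Pi y$. This proves \eqref{eq:Kstar}.

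Now let $k$ bound the sectional curvature on all of $U$, put $\phi:=\cos(\sqrt k\,d(x_0,\cdot))$, and set
\[
L_\eta:=K\cup\bigl(K^*\cap\{f\le\eta\phi\}\bigr).
\]
This closed set contains $B\cap U_{c\eta}$ and lies in $U_{C\eta}$. It remains to show that it is convex for small $\eta$. By Lemma \ref{lem:f} the set $L_\eta\cap\overline B_{3s}$ is convex, and by \eqref{eq:Kstar} we have $L_\eta\setminus K\subseteq B_s$.

If $L_\eta$ is not convex, some nonconstant minimizing geodesic meets $L_\eta$ exactly at its endpoints. They cannot both be in $K$, so one is in $B_s$. The other must then be outside $\overline B_{3s}$. Consider the piece of length $2s$ starting in $B_s$. If this happened along a sequence $\eta\to0$, then by Lemma \ref{lem:near} these pieces would subconverge to a geodesic of length $2s$ in $\Sigma\cap\overline B_{3s}$. This contradicts Lemma \ref{lem:strict}.
\end{proof}

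\subsection{Step IV: integration}

Let $K$ be any convex body, and define $\hat\tau_\delta\le\tau_\delta$ as in Section \ref{sec:cone}, with $\widehat K^\delta$ in place of $K^\delta$. Formula \eqref{eq:tube} holds for $\widehat K^\delta$ and $\hat\tau_\delta$. Proposition \ref{prop:volume} gives
\[
\liminf_{\delta\searrow0}\delta^{-\frac2{n+1}}\hat\tau_\delta(p)\ge\beta_n\kappa(p)^{\frac1{n+1}}\qquad\text{for }p\in\Sigma''\cap\Sigma_{\rm st},
\]
the case $\kappa(p)=0$ being trivial. By Fatou's lemma, Theorem \ref{thm:cone} and the inclusion $\widehat K^\delta\subseteq K^\delta$,
\[
\beta_n\int_{\Sigma_{\rm st}}\kappa^{\frac1{n+1}}d\cH^{n-1}
\le\liminf_{\delta\searrow0}\frac{\Vol(\widehat K^\delta\setminus K)}{\delta^{\frac2{n+1}}}
\le\limsup_{\delta\searrow0}\frac{\Vol(\widehat K^\delta\setminus K)}{\delta^{\frac2{n+1}}}
\le\beta_n\int_\Sigma\kappa^{\frac1{n+1}}d\cH^{n-1}.
\]
Thus \eqref{eq:hull} holds whenever almost every point with $\kappa>0$ is stable. By Lemmas \ref{lem:stable12} and \ref{lem:stable34}, this covers all four cases of Theorem \ref{thm:hull}. \qed

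\section{Proof of Theorem \ref{thm:example}}\label{sec:example}

\subsection{Step I: the body and the metric}

Let $A\subseteq[0,1]$ be a compact nowhere dense set of positive measure containing $0$ and $1$. We call the bounded components of $\RR\setminus A$ \emph{gaps}. Let $F\in C^{1,1}(\RR)$ satisfy $F''=\mathbf 1_A$. Let $a\ge0$ be a smooth function on $\RR^{n-2}$ which is positive exactly on $\{|v|<1\}$, and so small that $|F(s)|\,\|D^2a\|\le1/2$ for $|s|\le4$. For $|s|<4$ and $v\in\RR^{n-2}$, the formulas
\[
y=v-F(s)\nabla a(v),\qquad z=\tfrac12|v|^2+F(s)\bigl(a(v)-v\cdot\nabla a(v)\bigr)
\]
parametrize a graph $z=u(s,y)$ in $\RR\times\RR^{n-2}\times\RR$. Differentiation gives $du=aF'\,ds+v\cdot dy$. Hence $u\in C^{1,1}$ and, almost everywhere,
\begin{equation}\label{eq:D2u}
D^2u=aF''\,ds^2+|dv|^2-F\,D^2a(dv,dv)\ge0 .
\end{equation}
We use $(s,v)$ as coordinates on the graph and set
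\[
E:=A\times\{|v|\le1\},\qquad\cP':=\{|s|\le2,\ |v|\le2\},\qquad\cP:=\{|s|<3,\ |v|<3\}.
\]
The graph is smooth outside $E$. Choose a compact domain $K\subseteq\RR^n$ with connected boundary $\Sigma$, which agrees with the epigraph of $u$ near $\overline\cP$ and has smooth boundary elsewhere. The set $\Omega:=\Sigma\setminus E$ is open and dense in $\Sigma$.

Let $g_0,h_0,h_0^2$ be the Euclidean first, second and third fundamental forms of $\Sigma$. By \eqref{eq:D2u}, we have $h_0\ge0$ on $\cP$, and $h_0>0$ almost everywhere on $E$. On $\cP\setminus E$ the integral curves of $X:=\partial_s$ are affinely parametrized straight segments, and $h_0(X,X)=0$.

\medskip
We next choose three symmetric $2$-tensors on $\Omega$.

\begin{enumerate}[(1)]
\item Let $\zeta:\Sigma\to[0,1]$ be smooth on $\Omega$, equal to $1$ near $E$, and supported in $\cP'$. Put $\sigma_1:=(\zeta-1)h_0$, which has compact support in $\Omega$, and $h:=h_0+\sigma_1=\zeta h_0\ge0$.

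\item Let $D\subseteq\Sigma\setminus\overline\cP$ be a closed coordinate ball, and let $\varphi$ be the square of a smooth defining function of $D$. Then $\varphi>0$ inside $D$, while $\varphi=0$ and $\Delta_{g_0}\varphi>0$ on $\partial D$. So we may fix $\Lambda>0$ with
\begin{equation}\label{eq:root}
\Delta_{g_0}\varphi+(n-1)\Lambda\varphi>0\qquad\text{on }D.
\end{equation}
Let $\sigma_2$ be smooth, compactly supported in $\Omega$, and equal to $h_0^2+\Lambda g_0$ near $D$. Put $b:=h_0^2-\sigma_2$.

\item On $\cP\setminus E$ let $W$ be the $g_0$-orthogonal projection of $\partial_{v_1}$ onto $X^\perp$, and let $\omega:=g_0(W,\cdot)$. For each gap $I$, with midpoint $s_I$, choose a smooth $\sigma_I$ with compact support in $I\times\{|v|<3\}$ such that
\[
\sigma_I=-(s-s_I)(ds\otimes\omega+\omega\otimes ds)\qquad\text{near }\{s_I\}\times\{|v|\le2\}.
\]
Put $\sigma_0:=\sum_I\eps_I\sigma_I$, with numbers $\eps_I>0$ chosen below, and $g_\Sigma:=g_0+\sigma_0$.
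\end{enumerate}

Let $r$ and $\pi$ be the Euclidean signed distance to $\Sigma$ and the projection onto $\Sigma$. Since $\Sigma$ is $C^{1,1}$, the map $(\pi,r)$ identifies a collar of $\Sigma$ with $\Sigma\times(-R_1,R_1)$ for some $R_1>0$. This identification is bi-Lipschitz, and smooth over $\Omega$. With a cutoff $\chi$ equal to $1$ near $0$, define
\[
g:=g_{\rm Euc}+\chi(r)\,\pi^*(\sigma_0+2r\sigma_1-r^2\sigma_2).
\]
Each of the tensors $\chi(r)\pi^*\sigma_I$ is smooth on $\RR^n$, with compact support in $\pi^{-1}(\Omega)$. We take the support of $\chi$ small, and then the $\eps_I$ so small that the series converges in $C^\infty(\RR^n)$ and $g$ is positive definite. Then $g$ is a smooth metric, Euclidean outside a compact set, and it agrees with $g_{\rm Euc}$ to infinite order on $\pi^{-1}(E)$. Near $\Sigma$,
\begin{equation}\label{eq:fermi}
g=dr^2+\pi^*(g_\Sigma+2rh+r^2b),\qquad\Hess r=\pi^*(h+rb).
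\end{equation}
These formulas hold everywhere over $\Omega$. Over $E$ they are the Euclidean formulas, valid almost everywhere.

In particular, near $\Sigma$ the function $r$ is also the signed distance for $g$, and the fibers of $\pi$ are minimizing geodesics. The second fundamental form of $\Sigma$ is $h$. As $h=h_0>0$ almost everywhere on $E$,
\[
\int_\Sigma\kappa^{\frac1{n+1}}d\cH^{n-1}>0 .
\]

Let $\nabla$ be the Levi-Civita connection of $g_\Sigma$ on $\Omega$. For coordinate fields $Y$, Koszul's formula reads
$g_\Sigma(\nabla_XX,Y)=Xg_\Sigma(X,Y)-\frac12Yg_\Sigma(X,X)$.
On $\{s_I\}\times\{|v|\le2\}$ we have $g_\Sigma=g_0$. The tensor $g_0$ contributes nothing to the right-hand side, because the integral curves of $X$ are straight. Since $\omega(X)=0$, we obtain
\begin{equation}\label{eq:drift}
\nabla_XX=-\eps_IW\qquad\text{on }\{s_I\}\times\{|v|\le2\}.
\end{equation}

\begin{lemma}\label{lem:convex}
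The metric $g$ can be changed on a compact subset of $\inter K$ so that $K$ becomes a convex body.
\end{lemma}
\begin{proof}
By \eqref{eq:fermi} and $h\ge0$, we have $\Hess r\ge-C|r|g$ almost everywhere near $\Sigma$. Since $r\in C^{1,1}$, Fubini's theorem shows that $r''\ge-C|r|$ along almost every unit-speed geodesic in a collar. By continuity this holds, in the sense of distributions, along every such geodesic. By Sturm comparison there is a small $l>0$ such that no nonconstant geodesic of length at most $l$ has its endpoints on $\Sigma$ and its other points outside $K$.

Multiply $g$ by a smooth function with values in $(0,1]$ which equals $1$ outside $K$ and on $\{|r|\le l/8\}$. Choose it so small on the compact connected set $K\setminus\{r>-l/4\}$ that this set has diameter less than $l/4$. Then $\operatorname{diam}K<l$. A minimizing geodesic between points of $K$ is therefore shorter than $l$, and cannot leave $K$.
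\end{proof}

From now on $g$ is this modified metric. It is unchanged near $\Sigma$.

\subsection{Step II: a differential inequality for the hull}

Suppose that $x\in\widehat K^\delta\setminus K$, and let $H:=\conv(K\cup\{x\})$. We shall reach a contradiction when $\delta$ is below a threshold independent of $x$.

For $y\in H\setminus K$ we have $\CC(y,K)\subseteq H$, so $y\in K^\delta$. By Lemma \ref{lem:confine}, $H\subseteq U_{C_0\delta^{1/n}}$. In collar coordinates define
\[
\eta(p):=\sup\{t:(p,t)\in\inter H\},\qquad p\in\Sigma .
\]
This function is lower semicontinuous, and $0\le\eta\le C_0\delta^{1/n}$. With each of its points outside $K$, the set $H$ contains the perpendicular from that point to $K$. Hence $\inter H=\{r<\eta\circ\pi\}$ in the collar.

The \emph{contact set}
\[
Z:=\{\eta=0\}
\]
is closed, and $Z\ne\Sigma$. Indeed, $H$ contains a point $y\notin K$ close to $K$. The geodesics from $y$ to interior points of $K$ near $\pi(y)$ fill an open subset of $H$ which is not contained in $K$.

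\begin{lemma}\label{lem:visc}
Let $\psi$ be smooth near $p\in\Omega$, with $\psi\le\eta$ and $\psi(p)=\eta(p)$. Then at $p$, for all $Y\in T_p\Sigma$,
\[
\nabla^2\psi(Y,Y)\le h(Y,Y)+\psi\,b(Y,Y)+C\bigl(\psi+|d\psi|\bigr)|d\psi|\,|Y|^2 .
\]
The constant $C$ is independent of $H$ and $\psi$, and is uniform for $p$ in compact subsets of $\Omega$.
\end{lemma}
\begin{proof}
Let $y:=(p,\eta(p))\notin\inter H$, $\Phi:=r-\psi\circ\pi$ and $V:=Y+d\psi(Y)\partial_r$. Then $\Phi(y)=0$ and $d\Phi(V)=0$, and $\{\Phi<0\}\subseteq\inter H$ near $y$. If $\Hess\Phi(V,V)<0$, then $y$ is the midpoint of a short geodesic with endpoints in $\inter H$. Moving one endpoint shows that $y\in\inter H$, a contradiction. Thus $\Hess(\psi\circ\pi)(V,V)\le\Hess r(V,V)$.

By \eqref{eq:fermi}, the right-hand side is $h(Y,Y)+\psi\,b(Y,Y)$. Let $\nabla_r$ and $S_r$ be the connection and the shape operator of the level set of $r$ through $y$. The left-hand side is
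\[
\nabla_r^2\psi(Y,Y)-2\,d\psi(Y)\,d\psi(S_rY).
\]
Since $\nabla_r-\nabla=O(r)$ and $r(y)=\psi(p)$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:root}
If $\delta$ is small enough, then $Z\cap D\ne\varnothing$.
\end{lemma}
\begin{proof}
Otherwise $\eta$ has a positive lower bound on $D$. So $\lambda:=\inf\eta/\varphi$, taken over the interior of $D$, is positive and attained, and $\lambda=O(\delta^{1/n})$. Apply Lemma \ref{lem:visc} to $\lambda\varphi$ at the minimum point and take the trace. On $D$ we have $g_\Sigma=g_0$, $h=0$ and $b=-\Lambda g_0$. Hence
\[
\Delta_{g_0}\varphi+(n-1)\Lambda\varphi\le C\lambda
\]
at that point. For small $\delta$ this contradicts \eqref{eq:root}.
\end{proof}

\subsection{Step III: propagation of the contact set}

We use the invariance theorem of Bony and Brezis \cite{Bony,Re} in the following form. Let $Z$ be a closed subset of a manifold and $Y$ a smooth vector field. Suppose that $Yw(p)\le0$ whenever $w$ is smooth and $w|_Z$ has a local maximum at $p\in Z$. Then $Z$ is invariant under the forward flow of $Y$.

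\begin{lemma}\label{lem:hopf}
Let $Y$ be a smooth vector field with $h(Y,Y)=0$ on an open subset of $\Omega$. If $w$ is smooth and $w|_Z$ has a local maximum at a point $p\in Z$ of this subset, then
\[
Yw(p)=0\qquad\text{and}\qquad\nabla^2w(Y,Y)(p)\le0 .
\]
In particular, an integral curve of $Y$ which meets $Z$ is contained in $Z$.
\end{lemma}
\begin{proof}
Subtracting a constant and a quartic term, we may assume that $w(p)=0$ and that $w<0$ on $Z\setminus\{p\}$ near $p$. If the conclusion fails, then $\psi:=w+Nw^2$ satisfies $\nabla^2\psi(Y,Y)(p)>0$ for some $N\ge0$. Choose $c>0$ and a small closed ball $B$ about $p$ such that $\psi<0$ on $(Z\cap B)\setminus\{p\}$ and
\[
\nabla^2\psi(Y,Y)\ge c+|\psi|\,|b(Y,Y)|\qquad\text{on }B.
\]
On the compact set $\partial B\cap\{\psi\ge0\}$ the function $\eta$ has a positive lower bound. So $\eta>\lambda\psi$ on $\partial B$ for all small $\lambda>0$. The function $\eta-\lambda\psi$ vanishes at $p$, and therefore attains a minimum $\mu\le0$ at an interior point $p'$ of $B$.

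Now $\lambda\psi+\mu$ touches $\eta$ from below at $p'$, and its value there lies in $[0,\lambda\psi(p')]$. Lemma \ref{lem:visc} gives
\[
\lambda\nabla^2\psi(Y,Y)\le\lambda|\psi|\,|b(Y,Y)|+C\lambda^2\qquad\text{at }p'.
\]
Thus $c\le C\lambda$, which is false for small $\lambda$. The last statement follows from the invariance theorem, applied to $\pm Y$.
\end{proof}

We can now show that $Z=\Sigma$. The open set $\Sigma\setminus\cP'$ is connected and contained in $\Omega$, and $h$ vanishes on it. It meets $Z$ by Lemma \ref{lem:root}. Lemma \ref{lem:hopf} applies to every vector field on this set, so $\Sigma\setminus\cP'\subseteq Z$. Applying Lemma \ref{lem:hopf} to $X$ on $\cP\setminus E$, we find that $Z$ contains all points of $\cP$ with $|v|>1$ or $s\notin[0,1]$.

Let $I$ be a gap. By Lemma \ref{lem:hopf} for $X$ once more,
\[
Z\cap\bigl(I\times\{|v|<2\}\bigr)=I\times Z_I,
\]
where $Z_I$ is relatively closed in $\{|v|<2\}$ and contains $\{1<|v|<2\}$. Suppose that a smooth function $w(v)$ has a local maximum on $Z_I$ at $v_0$. Regarded as a function of $(s,v)$, it has a local maximum on $Z$ at $(s_I,v_0)$. Since $Xw\equiv0$, Lemma \ref{lem:hopf} and \eqref{eq:drift} give, at this point,
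\[
0\ge\nabla^2w(X,X)=-(\nabla_XX)w=\eps_I\,\partial_{v_1}w .
\]
Because $\eps_I>0$, the set $Z_I$ is invariant under the forward flow of $\partial_{v_1}$. Every point of $\{|v|\le1\}$ is reached by this flow from $\{1<|v|<2\}$. Hence $Z_I=\{|v|<2\}$.

We have shown that $Z$ contains $\Omega$. As $Z$ is closed and $\Omega$ is dense, $Z=\Sigma$, contradicting Step II. Therefore $\widehat K^\delta=K$ for all small $\delta$, and Theorem \ref{thm:example} is proved. \qed

\end{document}
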